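\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\calf}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\zo}{\{0,1\}}
\DeclareMathOperator*{\E}{\mathbb{E}}

\title{A Short Proof that Freeness from Induced Linear Equations\\ is Testable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Bhattacharyya, Grigorescu and Shapira proved that a property of Boolean functions on $\F_2^n$ is
testable with one-sided error whenever it is defined by forbidding induced solutions to a family of
linear equations or, more generally, of linear systems of complexity $1$. The family may be
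infinite. Their proof, like the later proofs of more general results, combines a strong regularity
lemma with a Ramsey-type theorem. We give a short, self-contained proof of the full theorem that
uses neither. It has two steps:
\begin{enumerate}
\item We sort Fourier coefficients by size and pass to a weak limit on the infinite hypercube.
\item We use the density points of the limit, pulled back by one random linear map, to remove all
forbidden solutions at once.
\end{enumerate}
The origin, which was the main obstacle in earlier proofs, is handled by the pigeonhole principle.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many properties of Boolean functions say that certain patterns of values never occur on the
solutions of certain linear equations. A theorem of Bhattacharyya, Grigorescu and Shapira
\cite{BGS15} shows that a wide class of such properties can be tested with a constant number of
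queries. The purpose of this paper is to prove their theorem using only elementary Fourier analysis
and measure theory.

\subsection{Background on testing linear-invariant properties}

A function $f:\F_2^n\to\zo$ is \emph{$\eps$-far} from a property if every function on $\F_2^n$
with the property disagrees with $f$ on at least $\eps 2^n$ points. The property is \emph{testable
with one-sided error} if for every $\eps>0$ there is a randomized algorithm that reads a number of
values of $f$ bounded independently of $n$, always accepts if $f$ has the property, and rejects with
probability at least $2/3$ if $f$ is $\eps$-far from it.

The first example was linearity \cite{BLR93}. Kaufman and Sudan \cite{KS08} singled out invariance
under linear maps of the domain as a source of testability. Green \cite{Gre05} showed that one can
test whether the support of $f$ avoids the solutions of a given linear equation, and this was
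extended to systems of equations in \cite{Sha09,KSV12}. For those properties, changing a value from
$1$ to $0$ never creates a violation. The properties below are harder to handle, because a change in
either direction may create one.

\subsection{The main result}

\begin{definition}[$\calf$-free]
An \emph{induced system} on $k$ variables is a pair $(M,\sigma)$, where $M$ is a matrix over $\F_2$
with $k$ columns and $\sigma\in\zo^k$. A function $f:\F_2^n\to\zo$ \emph{induces} $(M,\sigma)$ at
$x=(x_1,\dots,x_k)\in(\F_2^n)^k$ if $Mx=0$ and $f(x_i)=\sigma_i$ for all $i$. It is
\emph{$\calf$-free} if it induces no member of the family $\calf$ at any $x$.
\end{definition}

Note that the points $x_i$ are allowed to coincide or to be zero. The next definition is due to
Green and Tao \cite{GT10}.

\begin{definition}[Complexity $1$]
A matrix $M$ with $k$ columns has \emph{complexity $1$} if for every $i\in[k]$ the variables other
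than $x_i$ can be split into two parts so that, on the solutions of $Mx=0$, the variable $x_i$ lies
in the linear span of neither part.\footnote{The formula in the definition in the arXiv version of
\cite{BGS15} mentions only the sum of a whole part. The condition with spans is the one explained in
words there, and the one needed for the counting lemma quoted there.}
\end{definition}

Now $x_i$ lies outside the span of a part exactly when some vector of $\ker M\subseteq\F_2^k$
vanishes on that part and equals $1$ at $i$. So complexity $1$ means that
\begin{equation}\label{eq:complexity}
\text{for every $i$ there are $a,a'\in\ker M$ with $a_i=a'_i=1$ and $a_ja'_j=0$ for all $j\neq i$.}
\end{equation}
A single equation involving at least three variables satisfies \eqref{eq:complexity}. Indeed, if it
involves $x_i$, pick two other variables $x_p,x_q$ that it involves and take $a=e_i+e_p$ and
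$a'=e_i+e_q$. If it does not, take $a=a'=e_i$. Hence the following statement contains both the main
theorem of \cite{BGS15}, which concerns single equations, and its extension to systems in the same
paper.

\begin{theorem}[\cite{BGS15}]\label{thm:main}
Let $\calf$ be a finite or infinite family of induced systems whose matrices have complexity $1$.
Then $\calf$-freeness is testable with one-sided error.
\end{theorem}

\subsection{Comparison with earlier proofs}

The proof in \cite{BGS15} follows the method developed for graphs in \cite{AFKS00,AS08}. It iterates
Green's regularity lemma to obtain a strong version, and selects a pseudorandom subcoset inside each
nonzero coset of the resulting partition. The zero coset needs a further round of regularization,
together with Tur\'an and Ramsey theorems for subspaces. Infinite families are handled by tuning all
the parameters to an auxiliary function of $\calf$. Fox, Tidor and Zhao \cite{FTZ22} extended the
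result to all finite fields, using strong regularity and a Ramsey-type dichotomy near the origin.
Gladkova \cite{Gla24} treated partition-regular patterns using strong regularity and Rado's theorem.
Tidor and Zhao \cite{TZ22} removed the restriction on complexity, as conjectured in \cite{BGS15},
by means of higher-order Fourier analysis.

Our proof has no regularity lemma, no Ramsey or Tur\'an theorem and no hierarchy of parameters. It
also makes no distinction between equations and systems, or between finite and infinite families.
The price is that it gives no explicit bound on the number of queries.

Several of its ideas come from earlier work. The limit object is Szegedy's \cite{Sze18} (see also
\cite{HHH14}). Lemma~\ref{lem:limit} is a special case of his compactness theorem, whose proof also
sorts Fourier coefficients by size, and Lemma~\ref{lem:count} is a standard estimate from
\cite{GT10}. Lov\'asz and Szegedy \cite{LS10} used limits to test hereditary graph properties. Elek
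and Szegedy \cite{ES12} used density points to prove the hypergraph removal lemma, and Petrov
\cite{Pet13} used them, along with Ramsey's theorem, for measurable induced removal. Our random
linear map is a limiting form of the choice of subcosets in \cite{BGS15}, where the function is also
made constant on the zero coset.

The new point is Lemma~\ref{lem:origin}, which shows that in the limit the origin can simply be
given a value that is popular near it. The lemma is proved by making small shifts one at a time, a
device familiar from recurrence proofs of finite-sums theorems.

\subsection{Paper overview}

Section~\ref{sec:limits} constructs the limit and proves what we need about density points.
Section~\ref{sec:removal} proves a removal lemma and derives Theorem~\ref{thm:main} from it.
Section~\ref{sec:conclusion} contains some remarks.

\section{Limits of Functions on the Hypercube}\label{sec:limits}

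Let $G=\F_2^{\N}$, with the product topology and the uniform product measure $\mu$. All sets and
functions on $G$ are Borel. The coordinates of $x\in G$ are $x(1),x(2),\dots$, and the unit vectors
are $e_1,e_2,\dots$. We write $G_d$ for the subgroup on which the first $d$ coordinates vanish. A
function on $\F_2^n$ is identified with a function on $G$ that depends only on the first $n$
coordinates.

The characters $\chi_\alpha(x)=(-1)^{\langle\alpha,x\rangle}$, for finitely supported $\alpha$, form
an orthonormal basis of $L^2(G)$. We write $\widehat h(\alpha)=\int h\chi_\alpha\,d\mu$ and
$\|\widehat h\|_\infty=\sup_\alpha|\widehat h(\alpha)|$.

\begin{lemma}[Compactness]\label{lem:limit}
Let $f_j:\F_2^{n_j}\to\zo$ be a sequence of functions. After composing each $f_j$ with an invertible
linear map of $\F_2^{n_j}$ and passing to a subsequence, there is a function $w:G\to[0,1]$ such that
$f_j\to w$ weakly in $L^2(G)$ and $\|\widehat f_j-\widehat w\|_\infty\to0$.
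\end{lemma}

\begin{proof}
List the $\alpha\in\F_2^{n_j}$ in decreasing order of $|\widehat f_j(\alpha)|$. Extract a basis
from the list greedily, and change coordinates so that this basis becomes $e_1,\dots,e_{n_j}$. For
every $m$, the first $m$ entries of the list now lie in $E_m=\mathrm{span}(e_1,\dots,e_m)$. Since
$\sum_\alpha\widehat f_j(\alpha)^2\le1$, it follows that
\begin{equation}\label{eq:tail}
|\widehat f_j(\alpha)|\le m^{-1/2}\qquad\text{for all }\alpha\notin E_m .
\end{equation}
The $[0,1]$-valued functions form a bounded, closed and convex subset of $L^2(G)$, so a subsequence
converges weakly to some $w:G\to[0,1]$. Then $\widehat f_j(\alpha)\to\widehat w(\alpha)$ for each
$\alpha$, and thus $w$ also satisfies \eqref{eq:tail}. As $E_m$ is finite, we get
$\limsup_j\|\widehat f_j-\widehat w\|_\infty\le2m^{-1/2}$ for every $m$.
\end{proof}

For $B\subseteq G$, let $\rho_d(B,x)=\Pr_{y\in G_d}[x+y\in B]$ be the density of $B$ in the coset
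$x+G_d$. We call $x$ a \emph{density point} of $B$ if $\rho_d(B,x)\to1$ as $d\to\infty$. The next
lemma is Lebesgue's density theorem for $G$, and we include the usual proof.

\begin{lemma}[Density theorem]\label{lem:density}
For every $B\subseteq G$, we have $\rho_d(B,x)\to\mathbf 1_B(x)$ for almost every $x$.
\end{lemma}

\begin{proof}
Fix $\eta>0$, and let $X$ be the set of $x\in B$ with $\rho_d(B,x)<1-\eta$ for infinitely many $d$.
Let $O\supseteq B$ be open. Then $X$ is covered by the cosets $x+G_d\subseteq O$ in which $B$ has
density less than $1-\eta$. The maximal such cosets are disjoint and still cover $X$, so
$\eta\,\mu(X)\le\mu(O\setminus B)$. The right side can be made arbitrarily small, so $\mu(X)=0$.
This proves the lemma for almost every $x\in B$. For $x\notin B$, apply the same argument to
$G\setminus B$.
\end{proof}

We now turn to linear systems over $G$. For $a\in\F_2^k$ and $y\in G$, write
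$ay=(a_1y,\dots,a_ky)\in G^k$. If $a^1,\dots,a^r$ is a basis of $\ker M$, then each solution of
$Mx=0$ in $G^k$ has a unique expression
\begin{equation}\label{eq:param}
x=a^1y_1+\dots+a^ry_r,\qquad y_1,\dots,y_r\in G,
\end{equation}
and the same holds with $\F_2^n$ in place of $G$. A \emph{random solution} is obtained by choosing
the $y_s$ independently and uniformly. Adding a fixed solution does not change its distribution. If
$M$ has complexity $1$, then each entry $x_i$ of a random solution is uniform, because
\eqref{eq:complexity} shows that some $a^s$ has $i$th entry $1$.

The following lemma is the heart of the proof. It says that, after a change on null sets, a single
solution with a given pattern forces a positive measure of them, even if that solution passes
through the origin. Given sets $A_0,A_1\subseteq G$ and $\sigma\in\zo^k$, we write
$A_\sigma=A_{\sigma_1}\times\dots\times A_{\sigma_k}$.

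\begin{lemma}[From one solution to many]\label{lem:origin}
Suppose $B_0\cup B_1=G$. There are sets $A_0$ and $A_1$, differing from $B_0$ and $B_1$ by null sets
and with $0\in A_0\cup A_1$, such that the following holds for every induced system $(M,\sigma)$. If
some solution of $Mx=0$ lies in $A_\sigma$, then a random solution lies in $A_\sigma$ with positive
probability.
\end{lemma}

\begin{proof}
By the pigeonhole principle, there is $c\in\zo$ such that $\rho_d(B_c,0)\ge1/2$ for infinitely many
$d$. For $b\in\zo$, let $A_b$ be the set of density points of $B_b$, and add the point $0$ to $A_c$.
By Lemma~\ref{lem:density}, $A_b$ differs from $B_b$ by a null set, so the two have the same density
in every coset of every $G_d$. We claim that
\begin{equation}\label{eq:shift}
\mu\{y: x+ay\in A_\sigma\}>0\qquad\text{for every $x\in A_\sigma$ and every $a\in\F_2^k$.}
\end{equation}
Let $d$ tend to infinity through values with $\rho_d(B_c,0)\ge1/2$, and choose $y$ uniformly from
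$G_d$. The entries $x_i$ with $a_i=0$ do not move. If $a_i=1$ and $x_i$ is a density point of
$B_{\sigma_i}$, then $x_i+y\in A_{\sigma_i}$ with probability $1-o(1)$. Every remaining entry has
$x_i=0$ and $\sigma_i=c$. All of these move to the same point $y$, which lies in $A_c$ with
probability at least $1/2$. So $x+ay\in A_\sigma$ with probability at least $1/2-o(1)$. Since
$\mu(G_d)>0$, this proves \eqref{eq:shift}.

Now let $x\in A_\sigma$ be a solution and let $a^1,\dots,a^r$ be a basis of $\ker M$. By
\eqref{eq:shift}, Fubini's theorem and induction on $s$, the set of $(y_1,\dots,y_s)\in G^s$ with
$x+a^1y_1+\dots+a^sy_s\in A_\sigma$ has positive measure. For $s=r$, this sum is distributed as a
random solution.
\end{proof}

\section{Removing Infinitely Many Induced Systems}\label{sec:removal}

For $w:G\to[0,1]$, put $w^{(1)}=w$ and $w^{(0)}=1-w$, and define
\[
t(M,\sigma,w)=\E_x\ \prod_{i=1}^k w^{(\sigma_i)}(x_i),
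\]
where $x$ is a random solution of $Mx=0$. For $f:\F_2^n\to\zo$, the number $t(M,\sigma,f)$ is the
fraction of the solutions in $(\F_2^n)^k$ at which $f$ induces $(M,\sigma)$. As in \cite{BGS15},
testability follows from a removal lemma.

\begin{theorem}[Removal lemma]\label{thm:removal}
Let $\calf$ be as in Theorem~\ref{thm:main} and let $\eps>0$. There is an integer $K$ such that, for
every $n$ and every $f:\F_2^n\to\zo$ that is $\eps$-far from $\calf$-free, some $(M,\sigma)\in\calf$
on at most $K$ variables has $t(M,\sigma,f)\ge1/K$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $y_1,\dots,y_K\in\F_2^n$ independently and uniformly, and query $f$ on their span. Reject if
$f$ induces, at points of this span, a member of $\calf$ on at most $K$ variables. An $\calf$-free
function is never rejected. If $f$ is $\eps$-far from $\calf$-free, take the system given by
Theorem~\ref{thm:removal}. The entries of its random solution \eqref{eq:param} lie in the queried
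span, so $f$ is rejected with probability at least $1/K$. Repeating the test $2K$ times raises this
to at least $1-e^{-2}>2/3$, using at most $K2^{K+1}$ queries.
\end{proof}

To prove Theorem~\ref{thm:removal}, we need to know that the densities $t(M,\sigma,\cdot)$ pass to
the limit of Lemma~\ref{lem:limit}.

\begin{lemma}[Counting Lemma]\label{lem:count}
If $M$ has complexity $1$ and $k$ columns, then for all $\sigma\in\zo^k$ and all $v,w:G\to[0,1]$,
\[
|t(M,\sigma,v)-t(M,\sigma,w)|\le k\,\|\widehat v-\widehat w\|_\infty .
\]
\end{lemma}

\begin{proof}
Replace $v$ by $w$ one variable at a time. This writes the difference as a sum of $k$ terms of the
form $\E_x\prod_jh_j(x_j)$, where $|h_j|\le1$ for all $j$ and $h_i=\pm(v-w)$ for some $i$. Take
$a,a'$ as in \eqref{eq:complexity} for this $i$. The term is unchanged if we replace $x$ by
$x+ay+a'z$, with $y,z\in G$ independent and uniform. For $j\ne i$, the $j$th entry of this solution
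depends on at most one of $y$ and $z$. So for fixed $x$ the product equals $h_i(x_i+y+z)\,p(y)\,q(z)$
with $|p|,|q|\le1$. By Cauchy--Schwarz and Parseval,
\[
\Bigl|\E_{y,z}h_i(x_i+y+z)\,p(y)\,q(z)\Bigr|
=\Bigl|\sum_\alpha\chi_\alpha(x_i)\,\widehat h_i(\alpha)\,\widehat p(\alpha)\,\widehat q(\alpha)\Bigr|
\le\|\widehat h_i\|_\infty=\|\widehat v-\widehat w\|_\infty. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:removal}}

We first describe the plan. A sequence of counterexamples has a limit $w$ in which every member of
$\calf$ has density zero. Lemma~\ref{lem:origin} then gives sets $A_0$ and $A_1$ that contain no
forbidden solution at all. We think of $A_b$ as the set of points where the value $b$ is allowed.
Linear maps send solutions to solutions, so the preimages of $A_0$ and $A_1$ under a linear map also
contain no forbidden solution. We choose the map so that these preimages depend on finitely many
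coordinates and are close to $A_0$ and $A_1$. They then tell us how to repair the counterexamples.

\begin{proof}[Proof of Theorem~\ref{thm:removal}]
Suppose that no $K$ works. Then there are functions $f_j:\F_2^{n_j}\to\zo$, each $\eps$-far from
$\calf$-free, such that $t(M,\sigma,f_j)\to0$ for every $(M,\sigma)\in\calf$. A function that is not
$\calf$-free has positive density of some member of $\calf$, so it occurs only finitely often in the
sequence. Hence $n_j\to\infty$.

Invertible linear maps change neither the densities nor the distance from $\calf$-freeness, so we
may assume that $f_j$ converges to some $w$ as in Lemma~\ref{lem:limit}. By Lemma~\ref{lem:count},
we have $t(M,\sigma,w)=0$ for every $(M,\sigma)\in\calf$. The sets $B_b=\{x:w^{(b)}(x)>0\}$, for
$b\in\zo$, cover $G$. Let $A_0$ and $A_1$ be the sets that Lemma~\ref{lem:origin} provides for them.

\begin{claim}\label{clm:free}
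If $(M,\sigma)\in\calf$, then no solution of $Mx=0$ lies in $A_\sigma$.
\end{claim}

\begin{proof}
Otherwise a random solution lies in $A_\sigma$ with positive probability. Each of its entries is
uniform, and $A_b\setminus B_b$ is null, so it also lies in $B_\sigma$ with positive probability.
This gives $t(M,\sigma,w)>0$, a contradiction.
\end{proof}

\begin{claim}\label{clm:map}
There are an integer $d$ and a linear map $S:G\to G$, depending only on the first $d$ coordinates,
such that the sets $C_b=S^{-1}(A_b)$ cover $G$ and satisfy
$\mu(B_0\setminus C_0)+\mu(B_1\setminus C_1)<\eps$.
\end{claim}

\begin{proof}
Choose $s_1,\dots,s_d$ independently, with $s_i$ uniform in $e_i+G_d$, and let
$S(x)=\sum_{i\le d}x(i)s_i$. If $x\in G_d$, then $S(x)=0\in A_0\cup A_1$. If $x\notin G_d$, then
$S(x)$ is uniform in $x+G_d$, so it lies in $A_0\cup A_1$ almost surely, and it lies in $A_b$ with
probability $\rho_d(B_b,x)$. Since $G_d$ has finitely many cosets, $C_0\cup C_1=G$ almost surely.
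Moreover,
\[
\E_S\ \mu(B_b\setminus C_b)\le2^{-d}+\int_{B_b}\bigl(1-\rho_d(B_b,x)\bigr)\,d\mu(x).
\]
By Lemma~\ref{lem:density} and dominated convergence, the right side tends to $0$ as $d\to\infty$.
So for large $d$ some choice of $S$ works.
\end{proof}

Fix such $d$ and $S$. For $n_j\ge d$, we may regard $S$ as a linear map on $\F_2^{n_j}$. Define
$g_j:\F_2^{n_j}\to\zo$ by
\[
g_j(x)=\begin{cases}f_j(x)&\text{if }x\in C_{f_j(x)},\\ 1-f_j(x)&\text{otherwise.}\end{cases}
\]
Since $C_0$ and $C_1$ cover $G$, we have $S(x)\in A_{g_j(x)}$ for every $x$. If $g_j$ induced some
$(M,\sigma)\in\calf$ at $(x_1,\dots,x_k)$, then $(S(x_1),\dots,S(x_k))$ would be a solution in
$A_\sigma$, contrary to Claim~\ref{clm:free}. So $g_j$ is $\calf$-free. On the other hand, weak
convergence and the inequality $w^{(b)}\le\mathbf 1_{B_b}$ give
\[
\Pr_x[f_j(x)\ne g_j(x)]=\sum_{b\in\zo}\int_{G\setminus C_b}f_j^{(b)}\,d\mu
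\ \longrightarrow\ \sum_{b\in\zo}\int_{G\setminus C_b}w^{(b)}\,d\mu
\le\sum_{b\in\zo}\mu(B_b\setminus C_b)<\eps .
\]
Thus for large $j$ the function $f_j$ is not $\eps$-far from $\calf$-free. This contradiction
completes the proof.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:conclusion}

\begin{itemize}
\item Our argument shows that the constant $K$ in Theorem~\ref{thm:removal} exists, but does not
bound it. The regularity proofs \cite{BGS15,FTZ22} give explicit, though enormous, bounds in terms
of $\calf$ and $\eps$. Does Lemma~\ref{lem:origin} have a finite version that leads to better ones?

\item The field $\F_2$ matters in the proof of \eqref{eq:shift}, where all the entries that leave
the origin arrive at the same point $y$. Over a larger field they arrive at different multiples of
$y$. This difficulty is real: for functions on $\F_5^n$ with four values, the analogue of
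Theorem~\ref{thm:removal} is false unless some degenerate solutions are exempted
\cite[Non-example~1.3]{FTZ22}.

\item Lemma~\ref{lem:origin} holds for systems of any complexity, but Lemma~\ref{lem:count} does
not. It would be interesting to know whether a richer limit object, such as those of \cite{HHH14},
leads to a similarly short proof of the theorem of Tidor and Zhao \cite{TZ22}.
\end{itemize}

\end{document}
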